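\documentclass[11pt]{amsart}
\usepackage{a4wide, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{trace}}
\def\e{\epsilon}
\def\g{\gamma}
\def\l{\lambda}

\begin{document}
\title[Large time behavior of weakly coupled systems]{Large time behavior of weakly coupled systems of Hamilton-Jacobi equations: one strict equation is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded Lipschitz continuous solutions of monotone weakly coupled systems of Hamilton-Jacobi equations on the torus converge for large time under the scalar condition of Barles-Souganidis (2000). The additional sign condition of Nguyen (2012) is removed, the coupling may be reducible and depend on $x$, and for irreducible couplings the strict inequality is needed in only one equation. We then treat fully nonlinear degenerate parabolic systems without any ellipticity assumption. This extends convergence results of Cagnetti-Gomes-Mitake-Tran and Ley-Nguyen, even for a single equation. Finally, we obtain the convergence for systems of Eikonal type with arbitrary running costs.
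\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the existing results}

This paper deals with the behavior as $t\to+\infty$ of the solutions of
\begin{equation}\label{HJ}
\frac{\partial u_i}{\partial t}+H_i(x,Du_i)+\sum_{j=1}^m d_{ij}(x)u_j=0
\quad\text{in }\T^N\times(0,+\infty),\quad i=1,\dots,m.
\end{equation}
The functions $H_i$ and $d_{ij}$ are continuous, and the matrix $\D(x)=(d_{ij}(x))$ always satisfies
\begin{equation}\label{mono}
d_{ij}(x)\le0\ \text{ for }i\ne j,\qquad \sum_{j=1}^m d_{ij}(x)=0\ \text{ for all }i.
\end{equation}
We say that $i$ \emph{leads to $j$ at $x$} if $i=j$ or if there is a chain $i=i_0,\dots,i_n=j$ with $d_{i_{l-1}i_l}(x)\neq0$ for all $l$. The matrix $\D(x)$ is \emph{irreducible} if every index leads to every other one.

One expects $u+ct$ to converge for a suitable constant $c$, the ergodic constant. Replacing $H_i$ by $H_i-c$, we are left with the question of whether a bounded solution converges. Except in Theorem~\ref{thm3}, all assumptions are written after this normalization.

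For a single convex equation, the convergence is due to Namah-Roquejoffre~\cite{nr99}, Fathi~\cite{fathi98} and Davini-Siconolfi~\cite{ds06}. Barles and Souganidis~\cite{bs00} reached nonconvex Hamiltonians, and their method was simplified and refined by Barles-Ishii-Mitake~\cite{bim13}. Written for each $H_i$, one of the conditions of \cite{bs00} reads
\begin{equation}\label{BS}
\left\{\begin{array}{l}
H_i(x,\cdot)\text{ is locally Lipschitz, and there is a compact set }K\subset\T^N\text{ such that}\\[1mm]
(a)\ H_i\ge0\text{ on }K\times\R^N,\\[1mm]
(b)\ \text{for all }\eta>0,\ \ (H_i)_p\cdot p-H_i\ge\psi(\eta)>0\ \text{ a.e. on }\{H_i\ge\eta,\ {\rm dist}(x,K)\ge\eta\}.
\end{array}\right.
\end{equation}
The set $K$ may be empty, in which case ${\rm dist}(x,K)=+\infty$.

The first results for systems, by Camilli-Ley-Loreti-Nguyen~\cite{clln12} and Mitake-Tran~\cite{mt12}, mainly concern Hamiltonians of Eikonal type. Systems in which all the Hamiltonians are strictly convex were treated in \cite{mt14,nguyen12}. The result closest to ours is the main theorem of Nguyen \cite[Theorem 1.1]{nguyen12}. It gives the convergence of bounded Lipschitz continuous solutions under \eqref{BS} and two more hypotheses:
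\begin{gather}
\text{$\D$ is constant and irreducible, and one of its rows has no zero entry},\label{extraD}\\
(H_i)_p\cdot p-H_i\ge0\quad\text{a.e. in }\T^N\times\R^N,\text{ for all }i.\label{extraH}
\end{gather}

Later works added degenerate diffusions, that is, they considered systems of the form
\begin{equation}\label{HJB}
\frac{\partial u_i}{\partial t}+\sup_{\theta\in\Theta}\big\{-\tr(A_{\theta i}(x)D^2u_i)+H_{\theta i}(x,Du_i)\big\}+\sum_{j=1}^m d_{ij}(x)u_j=0,
\end{equation}
with $A_{\theta i}=\sigma_{\theta i}\sigma_{\theta i}^T$ and $\sigma_{\theta i}:\T^N\to\R^{N\times N}$. Cagnetti-Gomes-Mitake-Tran~\cite{cgmt15} allow any degeneracy. They require that there be no dependence on $\theta$, that $\D$ be constant, and that all the Hamiltonians be $C^2$ and uniformly convex. Ley and Nguyen~\cite{ln14} treat a single fully nonlinear equation, under an ellipticity-type condition outside the set where the diffusion vanishes. In \cite{ln16}, they treat systems in which one uniformly parabolic equation provides a strong maximum principle.

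\subsection{Main results}

For a Lipschitz continuous function $f$, let $\partial f(x)$ be the set of limits of sequences $q_n\in D^+f(x_n)$ with $x_n\to x$. This set is never empty. Given $v\in W^{1,\infty}(\T^N)^m$, we put
\begin{equation}\label{defG}
G_i(x,p)=H_i(x,p)+\sum_{j=1}^m d_{ij}(x)v_j(x).
\end{equation}
Our assumption is that there are such a function $v$ and a compact set $K\subset\T^N$, possibly empty, for which
\begin{equation}\label{A}
\left\{\begin{array}{l}
(i)\ \ H_i\ge0\text{ on }K\times\R^N\text{ for all }i;\\[1mm]
(ii)\ \text{for all }i,\ x\notin K,\ q\in\partial v_i(x),\ p\in\R^N\text{ and }\mu>1,\\
\qquad\text{if }G_i(x,q+p)>0,\text{ then }G_i(x,q+\mu p)\ge\mu\, G_i(x,q+p);\\[1mm]
(iii)\ \text{at each }x\notin K,\text{ every index leads to an index for which}\\
\qquad\text{the last inequality is strict at $x$, for all such }q,p,\mu.
\end{array}\right.
\end{equation}

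\begin{thm}\label{thm1}{\rm (Main convergence result)}
Assume \eqref{mono} and \eqref{A}. Then every solution $u\in W^{1,\infty}(\T^N\times(0,\infty))^m$ of \eqref{HJ} converges uniformly, as $t\to+\infty$, to a stationary solution. In particular, this is true under \eqref{mono} and \eqref{BS} alone.
\end{thm}

Thus both \eqref{extraD} and \eqref{extraH} can be deleted from the theorem of \cite{nguyen12}. Moreover, when $\D(x)$ is irreducible, only one Hamiltonian has to satisfy a strict inequality at $x$.

As an example, let $\D(x)$ be irreducible for all $x$ and let $H_1(x,p)=|p|^4-|p|^2$. Let $H_2,\dots,H_m$ be coercive and positively $1$-homogeneous in $p$, but not necessarily convex. Constants are solutions, so $c=0$, and \eqref{A} holds with $v=0$ and $K=\emptyset$. Here $H_1$ violates \eqref{extraH}, while the other Hamiltonians violate \eqref{BS}$(b)$.

Condition \eqref{A}$(iii)$ cannot be dropped. Indeed, as in the scalar case, if $N=1$ and $H_i(p)=|p+1|-1$ for all $i$, then $u_i=\frac1{2\pi}\sin 2\pi(x-t)$ is a solution.

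We turn to \eqref{HJB}. We assume that
\begin{equation}\label{lip}
\begin{array}{l}
\text{for each $R>0$, the functions $\sigma_{\theta i}$, $H_{\theta i}$, $d_{ij}$ are bounded and}\\
\text{Lipschitz continuous for $x\in\T^N$, $|p|\le R$, uniformly in $\theta$},
\end{array}
\end{equation}
and we consider solutions such that
\begin{equation}\label{reg}
u\in BUC(\T^N\times[0,\infty))^m,\qquad |u_i(x,t)-u_i(y,t)|\le L|x-y|\quad\text{for all }i,x,y,t.
\end{equation}
Now $K$ denotes a compact set, possibly empty, such that
\begin{equation}\label{K}
\sigma_{\theta i}(x)=0\ \text{ for all }\theta,\quad\text{and}\quad\sup_\theta H_{\theta i}(x,\cdot)\ge0,\qquad\text{for all }x\in K\text{ and all }i.
\end{equation}
We treat two cases at the same time. In both, $\l$ ranges over $(0,1)$.
\begin{itemize}
\item[(C)] \emph{Convex case.} All the $H_{\theta i}(x,\cdot)$ are convex. We set
$$\Gamma_{\theta i}(x,p,q,\l)=\l H_{\theta i}(x,p)+(1-\l)H_{\theta i}(x,q)-H_{\theta i}(x,\l p+(1-\l)q).$$
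\item[(S)] \emph{Star-shaped case.} We have $H_{\theta i}(x,\l p)\le\l H_{\theta i}(x,p)$ for all $\theta,i,x,p,\l$. Only $q=0$ is allowed, and we set $\Gamma_{\theta i}(x,p,0,\l)=\l H_{\theta i}(x,p)-H_{\theta i}(x,\l p)$.
\end{itemize}
In both cases $\Gamma_{\theta i}\ge0$. We say that the $i$th equation is \emph{strict at $x$} if
\begin{equation}\label{strict}
\inf_{\theta\in\Theta}\big\{\Gamma_{\theta i}(x,p,q,\l)+|\sigma_{\theta i}(x)^T(p-q)|\big\}>0\quad\text{for all }p\ne q,\ \l\in(0,1).
\end{equation}
In case (C) without dependence on $\theta$, this means that $H_i(x,\cdot)$ is strictly convex in the directions of $\ker A_i(x)$.

\begin{thm}\label{thm2}
Assume \eqref{mono}, \eqref{lip}, \eqref{K}, and either {\rm (C)} or {\rm (S)}. Suppose that, at each $x\notin K$, every index leads to an index whose equation is strict at all points of a neighborhood of $x$. Then every solution of \eqref{HJB} satisfying \eqref{reg} converges uniformly, as $t\to+\infty$, to a stationary solution.
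\end{thm}

For solutions satisfying \eqref{reg}, this contains the convergence statements of \cite[Theorems 1.1 and 1.2]{cgmt15} and \cite[Theorems 2.1 and 2.2]{ln14}. To our knowledge it is new even for $m=1$. For instance, together with the gradient bounds of \cite[Theorem 3.1]{ln14}, it gives the convergence of $u+ct$ for
$$\frac{\partial u}{\partial t}+\sup_{\theta}\{-\tr(A_\theta(x)D^2u)\}+|Du|^{\alpha}=f(x),\qquad\alpha>1,$$
with $f$ Lipschitz continuous and smooth initial data, however the matrices $A_\theta$ degenerate.

\begin{rem}
As in \cite{nguyen12,ln14}, the bounds on $u$ are hypotheses in Theorems~\ref{thm1} and~\ref{thm2}. For a single first-order equation we claim nothing new, and we do not recover all the refined conditions of \cite{bim13}. Neither do we recover \cite[Theorem 2.5]{ln14} in full, or the results of \cite{ln16}, where ellipticity replaces every convexity-type assumption.
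\end{rem}

\subsection{Convex Hamiltonians and Hamiltonians of Eikonal type}

For coercive first-order systems the bounds on $u$ are known, and we obtain an unconditional statement.

\begin{thm}\label{thm3}
Assume \eqref{mono}, that $\D(x)$ is irreducible for all $x$, and that each $H_i$ is convex and coercive in $p$, uniformly in $x$. Suppose that one of the following holds:
\begin{itemize}
\item[$(a)$] for each $x\in\T^N$, at least one of the functions $H_i(x,\cdot)$ is strictly convex;
\item[$(b)$] there is an index $k$ such that $H_k(x,p)\ge H_k(x,0)$ for all $(x,p)$.
\end{itemize}
Then there is $c\in\R$ such that, for all continuous initial data, the solution $u$ of \eqref{HJ} satisfies $u_i(\cdot,t)+ct\to V_i$ uniformly, where $V$ solves $H_i(x,DV_i)+\sum_jd_{ij}(x)V_j=c$ for all $i$.
\end{thm}

Case $(b)$ covers the Hamiltonians $H_i=F_i(x,p)-f_i(x)$ with $F_i$ convex and coercive and $F_i(x,p)\ge F_i(x,0)=0$. An example is $H_i=|p|-f_i(x)$. For this class, the convergence was proved in \cite{clln12,mt12} when the $f_i$'s have the same minimum value at a common point. It was proved in \cite[Theorem 1.3]{nguyen12} when they have a common minimum point and \eqref{extraD} holds, and the case of a coupling depending on $x$ was left open there. Theorem~\ref{thm3} allows such couplings and arbitrary continuous $f_i$'s.

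\subsection{Organization of the paper}

Section~\ref{prelim} introduces the contact sets on which all the proofs rest. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec1}, \ref{sec2} and \ref{sec3} respectively. Some technical verifications are postponed to the Appendix.

\smallskip
\noindent Notations: Solutions are understood in the viscosity sense. Functions on $\T^N$ are identified with periodic functions on $\R^N$. For $f=(f_1,\dots,f_m)$ we write
$$\D_if=\sum_jd_{ij}(x)f_j=\sum_{j\ne i}|d_{ij}(x)|(f_i-f_j).$$

\section{Preliminary results}\label{prelim}

In this section $u$ satisfies \eqref{reg} and solves either \eqref{HJ}, or \eqref{HJB} under \eqref{lip}. The set $K$ satisfies \eqref{K}, which for \eqref{HJ} means \eqref{A}$(i)$.

\subsection{The limit set}

Let $\Omega$ be the set of locally uniform limits on $\T^N\times\R$ of sequences $u(\cdot,\cdot+t_n)$ with $t_n\to+\infty$. By Ascoli's theorem, $\Omega$ is nonempty and compact. It is invariant under time translations. Its elements are uniformly bounded and $L$-Lipschitz in $x$, and by stability they solve the system on $\T^N\times\R$.

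\begin{lem}\label{monot}
If some $U\in\Omega$ is monotone in $t$, then $u(\cdot,t)$ converges uniformly to a stationary solution.
\end{lem}

\begin{proof}
The translates $U(\cdot,\cdot+n)$ converge to some $V\in\Omega$ which is independent of $t$. Thus $V$ is a stationary solution and $u(\cdot,t_n)\to V$ along some sequence $t_n\to+\infty$. By the comparison principle (see Section~\ref{app-comp}), the function $t\mapsto\max_i\|u_i(\cdot,t)-V_i\|_\infty$ is nonincreasing. Hence it tends to $0$.
\end{proof}

The next lemma adapts an argument of \cite{clln12} to reducible couplings. It is proved in the Appendix.

\begin{lem}\label{onK}
Let $x\in K$. Every index leads at $x$ to an index $j$ such that $U_j(x,\cdot)$ is constant for all $U\in\Omega$.
\end{lem}

\subsection{Contact sets}

Fix $v\in W^{1,\infty}(\T^N)^m$ and a real number $\eta\neq0$. For $U\in\Omega$ we always write $W=U-v$. For $\l\in[\frac12,1]$, define
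\begin{equation}\label{Phi}
\Phi_i^\l[U](x,t,s)=\l W_i(x,t)-W_i(x,s)-\eta(s-t)\qquad\text{on the set }\{\eta(s-t)\ge0\}.
\end{equation}
Up to a factor, this is the function used in \cite{bim13} for a single equation, where both signs of $\eta$ also appear.

Let $M_\l$ be the supremum of \eqref{Phi} over all $U,i,x,t,s$. By translation invariance we may restrict the supremum to $t=0$. For $\zeta=(U,i,x,h)$ with $\eta h\ge0$, we set
$$\Phi^\l(\zeta)=\Phi^\l_i[U](x,0,h),\qquad w(\zeta)=W_i(x,0),\qquad Z_\l=\{\zeta:\Phi^\l(\zeta)=M_\l\}.$$
Since $W$ is bounded and $\Omega$ is compact, the \emph{contact sets} $Z_\l$ are nonempty closed subsets of a compact set which does not depend on $\l$. We say that $Z_\l$ is \emph{saturated} if
$$(U,i,x,h)\in Z_\l\ \text{ and }\ d_{ij}(x)\ne0\quad\Longrightarrow\quad(U,j,x,h)\in Z_\l .$$
In that case the same conclusion holds whenever $i$ leads to $j$ at $x$.

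\begin{lem}\label{contact}
Suppose that $u(\cdot,t)$ does not converge uniformly to a stationary solution. Then one can choose $\eta$, with either prescribed sign, so that $M_1>0$. For such an $\eta$, the following holds.
\begin{itemize}
\item[$(i)$] If $\l_n<1$, $\l_n\to1$ and $\zeta_n\in Z_{\l_n}$, then every limit point of $(\zeta_n)$ belongs to $Z_1$ and minimizes $w$ over $Z_1$. Moreover, there is $\l_*<1$ such that $h\ne0$ on $Z_\l$ for all $\l\in(\l_*,1]$.
\item[$(ii)$] If $\l\in(\l_*,1]$ and $Z_\l$ is saturated, then $x\notin K$ on $Z_\l$.
\item[$(iii)$] There are $\l\in(\l_*,1)$ and $\beta>0$ such that, after adding the same constant to all the components of $v$,
\begin{equation}\label{Q}
\Phi^\l_i[U](x,t,s)+2\beta W_i(x,t)^2\le M_\l\qquad\text{for all }U,i,x\text{ and }\eta(s-t)\ge0.
\end{equation}
If this $Z_\l$ is saturated, then
\begin{equation}\label{nocoupling}
\Phi^\l_i[U](x,t,s)=M_\l\quad\Longrightarrow\quad\D_iW(x,t)=0.
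\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
If $M_1\le0$ for all $\eta$ of a given sign, we let $\eta\to0$ and find that all $U\in\Omega$ are monotone in $t$. This is excluded by Lemma~\ref{monot}.

$(i)$ We have $\Phi^\l=\Phi^1-(1-\l)w$. For any $\zeta'\in Z_1$, the inequality $\Phi^{\l_n}(\zeta_n)\ge\Phi^{\l_n}(\zeta')$ gives
$$0\le M_1-\Phi^1(\zeta_n)\le(1-\l_n)\big(w(\zeta')-w(\zeta_n)\big).$$
Hence $\Phi^1(\zeta_n)\to M_1$ and $w(\zeta_n)\le w(\zeta')$, which proves the first claim. Since $\Phi^1=0<M_1$ when $h=0$, we have $h\neq 0$ on $Z_1$. The second claim follows by compactness.

$(ii)$ Otherwise, Lemma~\ref{onK} provides $(U,j,x,h)\in Z_\l$ with $U_j(x,\cdot)$ constant. Then $\Phi^\l(U,j,x,0)=M_\l+\eta h>M_\l$, which is impossible.

$(iii)$ Fix $\l_1\in(\l_*,1)$. Let $\zeta_0$ be a maximum point of $\Phi^{\l_1}+2\beta w^2$, and set $w_0=w(\zeta_0)$ and $\l=\l_1+4\beta w_0$. Since $w$ is bounded, $\l\in(\l_*,1)$ for small $\beta>0$. From the identity
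$$\Phi^{\l_1}+2\beta w^2=\Phi^\l+2\beta(w-w_0)^2-2\beta w_0^2$$
we get $\Phi^\l+2\beta(w-w_0)^2\le\Phi^\l(\zeta_0)\le M_\l$. Replacing each $v_i$ by $v_i+w_0$ shifts $\Phi^\l$ and $M_\l$ by the same constant and gives \eqref{Q}.

Finally, suppose that $Z_\l$ is saturated and $\Phi^\l_i[U](x,t,s)=M_\l$. After a time translation, saturation gives $\Phi^\l_j[U](x,t,s)=M_\l$ whenever $d_{ij}(x)\neq0$. By \eqref{Q}, $W_j(x,t)=0$ for all these $j$.
\end{proof}

\subsection{Viscosity inequalities}

Both lemmas below are proved in the Appendix. The first is the usual tripling of variables for \eqref{HJ}, with $G_i$ given by \eqref{defG}.

\begin{lem}\label{first}
Consider the first-order system \eqref{HJ}. Let $U\in\Omega$, $0\le\g\le1-\l$ and $\phi\in C^1$, and write $\Phi_j=\Phi_j^\l[U]$. Suppose that $\Phi_i-\g v_i-\phi$ has a local maximum at $\xi=(x,t,s)$, with $s\ne t$. Then there are $p$ with $|p|\le L$ and $q\in\partial v_i(x)$ such that, with $r=\l p+(1-\l-\g)q-D_x\phi(\xi)$,
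\begin{align}
\l G_i(x,p)+\l\D_iW(x,t)&\le\eta-\phi_t(\xi),\label{sub}\\
G_i(x,r)+\D_iW(x,s)&\ge\eta+\phi_s(\xi).\label{super}
\end{align}
Consequently,
\begin{equation}\label{diff}
\l G_i(x,p)-G_i(x,r)+\sum_{j\ne i}|d_{ij}(x)|\,(\Phi_i-\Phi_j)(\xi)\le-\phi_t(\xi)-\phi_s(\xi).
\end{equation}
\end{lem}

The second is a variant of the theorem on sums \cite{cil92} for a combination which is not linear.

\begin{lem}\label{sums}
Let $f_1,f_2,f_3$ be continuous functions on open subsets of Euclidean spaces, let $\varphi\in C^2$ and let $\beta>0$. Suppose that
$$\l f_1(\xi_1)+(1-\l)f_2(\xi_2)-f_3(\xi_3)+\beta\big(f_1(\xi_1)-f_2(\xi_2)\big)^2-\varphi(\xi_1,\xi_2,\xi_3)$$
has a local maximum at $\bar\xi$, and that $\l':=\l+2\beta(f_1(\bar\xi_1)-f_2(\bar\xi_2))\in(0,1)$. Define $P_1,P_2,P_3$ by $D\varphi(\bar\xi)=(\l'P_1,(1-\l')P_2,-P_3)$. Then, for each $\nu>0$, there are symmetric matrices $X_1,X_2,X_3$ such that
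$$(P_1,X_1)\in\overline J^{2,+}f_1(\bar\xi_1),\qquad(P_2,X_2)\in\overline J^{2,+}f_2(\bar\xi_2),\qquad(P_3,X_3)\in\overline J^{2,-}f_3(\bar\xi_3)$$
and, for all vectors $\omega=(\omega_1,\omega_2,\omega_3)$,
\begin{multline}\label{matrix}
\l'X_1\omega_1\cdot\omega_1+(1-\l')X_2\omega_2\cdot\omega_2-X_3\omega_3\cdot\omega_3+2\beta(P_1\cdot\omega_1-P_2\cdot\omega_2)^2\\
\le D^2\varphi(\bar\xi)\omega\cdot\omega+\nu|\omega|^2 .
\end{multline}
\end{lem}

\section{Proof of the main result, Theorem \ref{thm1}}\label{sec1}

\subsection{Formal ideas}

For a single equation and $\eta>0$, inequality \eqref{super} gives $G(x,r)\ge\eta$ at a contact point, and \eqref{A} can be applied. For a system, the term $\D_iW$ is in the way. The key observation of \cite{nguyen12} is that all the components have a common contact point, at which one may pick the smallest component. Conditions \eqref{extraD} and \eqref{extraH} are used there to produce this common point.

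We produce it at $\l=1$ instead. The Hamiltonians then cancel in \eqref{diff}, so no assumption on them is needed. By Lemma~\ref{contact}$(i)$, taking $\l$ slightly smaller than $1$ selects the smallest component automatically.

\subsection{Proof of the theorem}

Let $v$ and $K$ be given by \eqref{A}. We argue by contradiction, and we use Lemma~\ref{contact} to fix $\eta>0$ such that $M_1>0$.

\smallskip
\noindent{\it Step 1. The basic inequalities.} Let $\l\in(\l_*,1]$ and $(U,i,x,h)\in Z_\l$. Since $h>0$, Lemma~\ref{first} applies at $(x,0,h)$ with $\g=0$ and $\phi=0$. We obtain $p$, $q\in\partial v_i(x)$ and $r=\l p+(1-\l)q$ such that
\begin{gather}
G_i(x,r)\ge\eta-\D_iW(x,h),\label{level}\\
\l G_i(x,p)-G_i(x,r)+\sum_{j\ne i}|d_{ij}(x)|\big(M_\l-\Phi^\l(U,j,x,h)\big)\le0.\label{basic}
\end{gather}
Each term of the sum in \eqref{basic} is nonnegative.

\smallskip
\noindent{\it Step 2. The set $Z_1$.} For $\l=1$ we have $r=p$, so \eqref{basic} shows that $Z_1$ is saturated. By Lemma~\ref{contact}$(ii)$, we have $x\notin K$ on $Z_1$.

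Let $(U,i,x,h)$ minimize $w$ over $Z_1$, and let $d_{ij}(x)\neq0$. Then $(U,j,x,h)\in Z_1$, and therefore
$$W_j(x,h)-W_i(x,h)=W_j(x,0)-W_i(x,0)\ge0.$$
Hence $\D_iW(x,h)\le0$ at every minimizer of $w$ over $Z_1$.

The conditions $x\notin K$ and $\D_iW(x,h)<\eta$ define an open set of points $\zeta$ which contains all these minimizers. By Lemma~\ref{contact}$(i)$, we can thus fix $\l\in(\l_*,1)$ such that
\begin{equation}\label{good}
x\notin K\quad\text{and}\quad\D_iW(x,h)<\eta\qquad\text{for all }(U,i,x,h)\in Z_\l.
\end{equation}

\noindent{\it Step 3. The set $Z_\l$.} At any point of $Z_\l$, \eqref{level} and \eqref{good} give $G_i(x,r)>0$. Since $p=q+\mu(r-q)$ with $\mu=1/\l$, assumption \eqref{A}$(ii)$ yields
\begin{equation}\label{gap}
\l G_i(x,p)-G_i(x,r)\ge0 .
\end{equation}
Comparing with \eqref{basic}, we see that $Z_\l$ is saturated and that \eqref{gap} is an equality at every point of $Z_\l$. But by saturation and \eqref{A}$(iii)$, the set $Z_\l$ contains a point at which \eqref{gap} is strict. This contradiction proves the convergence.

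\smallskip
\noindent{\it Step 4. Condition \eqref{BS} implies \eqref{A} with $v=0$.} Fix $i$ and $\eta>0$, and consider the open set $O=\{H_i>\eta,\ {\rm dist}(x,K)>\eta\}$. By Fubini's theorem, for a.e. $(x,p)\in O$, the locally Lipschitz function $f(\mu)=H_i(x,\mu p)/\mu$ satisfies
$$f'(\mu)\ge\psi(\eta)/\mu^2\quad\text{for a.e. }\mu\ge1\text{ such that }f(\mu)>\eta.$$
Since $f(1)>\eta$, the function $f$ stays above $\eta$ on $[1,\infty)$. Integrating, we get
$$H_i(x,\mu p)\ge\mu H_i(x,p)+(\mu-1)\psi(\eta)\qquad\text{for }\mu>1.$$
By continuity this holds everywhere in $O$. As $\eta$ is arbitrary, \eqref{A}$(ii)$ holds with a strict inequality for every index. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec2}

\subsection{Reduction to a property of the contact set}

We first choose $v$. In case (S) we take $v=0$ and set $\widehat H_{\theta i}=0$. In case (C) we take $v_i(x)=\max_{U\in\Omega}U_i(x,0)$ and set $\widehat H_{\theta i}=H_{\theta i}$. In both cases $v$ is $L$-Lipschitz and is a subsolution of
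\begin{equation}\label{vsub}
\sup_\theta\big\{-\tr(A_{\theta i}D^2v_i)+\widehat H_{\theta i}(x,Dv_i)\big\}+\D_iv\le0.
\end{equation}
This is clear in case (S). In case (C), let a test function touch $v_i$ from above at $x$, and choose $U\in\Omega$ with $U_i(x,0)=v_i(x)$. We have $U_j\le v_j$ on $\T^N\times\R$ for all $j$. So the same function touches $U_i$ from above at $(x,0)$, and $\D_iv(x)\le\D_iU(x,0)$. This gives \eqref{vsub}.

Suppose that the conclusion of Theorem~\ref{thm2} fails. By Lemma~\ref{contact}, we fix $\eta>0$, $\l\in(\l_*,1)$ and $\beta>0$ such that \eqref{Q} holds. The constant added to $v$ does not affect \eqref{vsub}.

\begin{prop}\label{key}
$(i)$ The set $Z_\l$ is saturated.

$(ii)$ If the $i$th equation is strict in a neighborhood of $x_0$, then $Z_\l$ contains no point of the form $(U,i,x_0,h_0)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $(U,i,x_0,h_0)\in Z_\l$. By Proposition~\ref{key}$(i)$ and Lemma~\ref{contact}$(ii)$, we have $x_0\notin K$. Hence $i$ leads at $x_0$ to an index $j$ whose equation is strict near $x_0$. By saturation $(U,j,x_0,h_0)\in Z_\l$, which contradicts Proposition~\ref{key}$(ii)$.
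\end{proof}

\subsection{Formal ideas}

At a contact point, $\partial_tU_i=-\eta/\l$, the coupling terms of $U$ and $v$ agree, and strictness forces $DU_i=Dv_i$. To reach a contradiction, we must also compare the second-order terms of $U_i$ and $v_i$. In \cite{cgmt15} such a comparison is obtained from integral estimates for the adjoint equation, which rely on the linearity of the diffusion.

We compare these terms pointwise, by slightly decreasing the diffusion acting on $U_i$ and slightly increasing the one acting on $v_i$. A perturbation of size $\kappa\e$ gains a term of order $\kappa\e$ and costs only $O(\kappa^2\e)$. This device is related to the weak Bernstein method \cite{barles91} and to the random time changes in Krylov's derivative estimates. The three-point penalization below is of the kind used to prove semiconcavity and convexity of solutions \cite{il90,all97}.

\subsection{Proof of Proposition \ref{key}}

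Fix $(U,i,x_0,h_0)\in Z_\l$. We write $M=M_\l$ and $\Phi_j=\Phi^\l_j[U]$, and we drop the index $i$ from $\sigma,A,H,\widehat H,\Gamma$.

\smallskip
\noindent{\it Step 1. The test function.} Let $\xi=(y,t,s)$ and $\xi_0=(x_0,0,h_0)$. Since $h_0>0$, there is a closed ball $B\subset\R^{N+2}$, with center $\xi_0$ and radius $R_0>0$, on which $s>t$. For $R\in[0,R_0)$ and $\kappa,\e\in(0,1)$, set
$$\Pi(x,z,y)=\frac{|x-z|^2}{2\e}+\frac{|\l x+(1-\l)z-y|^2}{2\kappa^3\e},\qquad
\rho(\xi)=\big((|\xi-\xi_0|-R)^+\big)^3+\kappa^2\e|\xi-\xi_0|^2,$$
and
$$\Psi=\l U_i(x,t)+(1-\l)v_i(z)-U_i(y,s)+\beta\big(U_i(x,t)-v_i(z)\big)^2-\eta(s-t)-\Pi-\rho .$$
Below, $C$ denotes constants independent of $\e$, $\kappa$ and $R$. The symbols $o(1)$ and $o(\e)$ refer to $\e\to0$ along a sequence, with $\kappa$ and $R$ fixed.

Let $(x,z,\xi)$ be a maximum point of $\Psi$ over $\R^N\times\R^N\times B$, and put
$$\Delta=|x-z|+|\l x+(1-\l)z-y|.$$
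Note that $|x-y|\le\Delta$ and $|z-y|\le\Delta$. The maximum is at least $\Psi(x_0,x_0,\xi_0)\ge M$. By Lipschitz continuity in space,
$$M\le\Phi_i(\xi)+\beta W_i(y,t)^2+C\Delta-\Pi-\rho(\xi).$$
By \eqref{Q} we have $\beta W_i(y,t)^2\le\frac12(M-\Phi_i(\xi))$. Hence
\begin{equation}\label{E1}
\tfrac12\big(M-\Phi_i(\xi)\big)+\Pi+\rho(\xi)\le C\Delta .
\end{equation}
Set $\l_\e=\l+2\beta(U_i(x,t)-v_i(z))$. Since $\Pi\ge\Delta^2/(4\e)$, we deduce
\begin{equation}\label{E2}
\Delta\le C\e,\qquad W_i(y,t)^2\le C\Delta,\qquad(\l_\e-\l)^2\le C\Delta .
\end{equation}
In particular $\l_\e\to\l$ and $(|\xi-\xi_0|-R)^+\to0$. So $\xi$ is interior to $B$ for small $\e$, and $|D\rho(\xi)|+|D^2\rho(\xi)|\to0$. Along a sequence,
\begin{equation}\label{limit}
\xi\to\xi_*=(y_*,t_*,s_*),\qquad|\xi_*-\xi_0|\le R,\qquad\Phi_i(\xi_*)=M.
\end{equation}

\noindent{\it Step 2. The viscosity inequalities.} We apply Lemma~\ref{sums} to $U_i(x,t)$, $v_i(z)$ and $U_i(y,s)$, with $\varphi=\eta(s-t)+\Pi+\rho$ and $\nu=\e^2$. Here $\l'=\l_\e$. Define $r,p,q$ by
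$$r=\frac{\l x+(1-\l)z-y}{\kappa^3\e},\qquad\l_\e p=\frac{x-z}{\e}+\l r,\qquad(1-\l_\e)q=-\frac{x-z}{\e}+(1-\l)r .$$
The spatial parts of $P_1,P_2,P_3$ are $p$, $q$ and $r-D_y\rho$. Thus $|p|,|q|\le L$, and $q=0$ in case (S). Moreover,
$$r=\l_\e p+(1-\l_\e)q,\qquad\frac{x-z}\e=\l_\e(1-\l_\e)(p-q)+(\l_\e-\l)r .$$
It follows that $|r|\le L$ and
\begin{equation}\label{E3}
\Delta\le\e\big(|p-q|+L\kappa^3+o(1)\big).
\end{equation}

From now on $X_1,X_2,X_3$ denote the spatial blocks of the matrices given by the lemma. Choose $\theta$, depending on $\e$, which realizes the supremum in the supersolution inequality at $(y,s)$ up to $\e^2$. Using the subsolution inequality at $(x,t)$ and \eqref{vsub} at $z$, we get
\begin{align*}
a_1&:=\frac{\rho_t-\eta}{\l_\e}+H_\theta(x,p)+\D_iU(x,t)\le\tr(A_\theta(x)X_1),\\
a_2&:=\widehat H_\theta(z,q)+\D_iv(z)\le\tr(A_\theta(z)X_2),\\
a_3&:=-\eta-\rho_s+H_\theta(y,r-D_y\rho)+\D_iU(y,s)\ge\tr(A_\theta(y)X_3)-\e^2 .
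\end{align*}
The numbers $a_1,a_2,a_3$ are bounded. By \eqref{lip} and the Lipschitz continuity of $U$ and $v$ in space,
\begin{equation}\label{E4}
\l_\e a_1+(1-\l_\e)a_2-a_3\ge\Gamma+S-C\big(\Delta+|D\rho(\xi)|\big),
\end{equation}
where
$$\Gamma=\Gamma_\theta(y,p,q,\l_\e)\ge0,\qquad S=\l_\e\D_iW(y,t)-\D_iW(y,s).$$

We can write
$$S=\sum_{j\ne i}|d_{ij}(y)|(T_i-T_j),\qquad T_j=\Phi_j(\xi)+(\l_\e-\l)W_j(y,t).$$
By \eqref{E1} and \eqref{E2}, $T_i\ge M-C\Delta$. By \eqref{Q} and \eqref{E2}, for every $j$,
$$T_j\le M-2\beta W_j(y,t)^2+(\l_\e-\l)W_j(y,t)\le M+\frac{(\l_\e-\l)^2}{8\beta}\le M+C\Delta .$$
Together with \eqref{limit}, this gives
\begin{equation}\label{E5}
S\ge-C\Delta\qquad\text{and}\qquad S\to\sum_{j\ne i}|d_{ij}(y_*)|\big(M-\Phi_j(\xi_*)\big)\ge0.
\end{equation}

\noindent{\it Step 3. Perturbation of the diffusions.} Let $\tau=\kappa\e$ and
$$\Sigma_1=\Big(1-\frac\tau\l\Big)\sigma_\theta(x),\qquad\Sigma_2=\Big(1+\frac\tau{1-\l}\Big)\sigma_\theta(z),\qquad\Sigma_3=\sigma_\theta(y).$$
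Then $|\Sigma_1-\Sigma_2|\le C(\Delta+\tau)$, while the matrix
$$\l\Sigma_1+(1-\l)\Sigma_2-\Sigma_3=(\l-\tau)\big(\sigma_\theta(x)-\sigma_\theta(y)\big)+(1-\l+\tau)\big(\sigma_\theta(z)-\sigma_\theta(y)\big)$$
has norm at most $C\Delta$. In \eqref{matrix} we take for $\omega_1,\omega_2,\omega_3$ the $l$th columns of $\Sigma_1,\Sigma_2,\Sigma_3$, with zero time components, and we sum over $l$. Setting $e=\Sigma_1^Tp-\Sigma_2^Tq$ and using the three viscosity inequalities, we obtain
\begin{multline*}
\l_\e\Big(1-\frac\tau\l\Big)^2a_1+(1-\l_\e)\Big(1+\frac\tau{1-\l}\Big)^2a_2-a_3+2\beta|e|^2\\
\le C\Big(\frac{\tau^2}\e+\frac{\Delta^2}{\kappa^3\e}+|D^2\rho(\xi)|+\e^2\Big).
\end{multline*}
Since $\l_\e\to\l$, the first three terms add up to
$$\l_\e a_1+(1-\l_\e)a_2-a_3+2\tau(a_2-a_1)+o(\e).$$
With \eqref{E4} we arrive at the main estimate
\begin{multline}\label{main}
\Gamma+S+2\beta|e|^2+2\kappa\e(a_2-a_1)\\
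\le C\Big(\kappa^2\e+\Delta+\frac{\Delta^2}{\kappa^3\e}+|D\rho(\xi)|+|D^2\rho(\xi)|\Big)+o(\e).
\end{multline}

\noindent{\it Step 4. Proof of $(i)$.} By Step 1, the right-hand side of \eqref{main} tends to $0$. We have $\Gamma\ge0$, $\lim S\ge0$ and $e=\sigma_\theta(y)^T(p-q)+o(1)$. Therefore
\begin{equation}\label{E6}
\Gamma\to0,\qquad S\to0,\qquad\sigma_\theta(y)^T(p-q)\to0 .
\end{equation}
Take $R=0$, so that $\xi_*=\xi_0$. Then \eqref{E5} and \eqref{E6} give $\Phi_j(\xi_0)=M$ whenever $d_{ij}(x_0)\neq0$. This proves $(i)$, and \eqref{nocoupling} is now available.

\smallskip
\noindent{\it Step 5. Proof of $(ii)$.} Suppose that, for some fixed $R\in(0,R_0)$, the $i$th equation is strict at all points $y$ with $|y-x_0|\le R$. Along a subsequence, $p\to p_*$ and $q\to q_*$. The coefficients are equicontinuous with respect to $\theta$, so \eqref{E6} gives
$$\inf_{\theta\in\Theta}\big\{\Gamma_\theta(y_*,p_*,q_*,\l)+|\sigma_\theta(y_*)^T(p_*-q_*)|\big\}=0 .$$
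By \eqref{strict}, $p_*=q_*$. Thus \eqref{E3} improves to
\begin{equation}\label{E7}
\Delta\le L\kappa^3\e+o(\e).
\end{equation}

Inserting \eqref{E7} in \eqref{E1}, we get $|\xi-\xi_0|^2\le C\kappa+o(1)$. We restrict ourselves to $\kappa$ so small that $C\kappa<R^2$. Then, for small $\e$, the cubic part of $\rho$ vanishes near $\xi$, and
\begin{equation}\label{E8}
|D\rho(\xi)|+|D^2\rho(\xi)|\le C\kappa^2\e .
\end{equation}

Next,
$$a_2-a_1=\frac\eta\l+\widehat H_\theta(y,q)-H_\theta(y,p)-\D_iW(y,t)+o(1).$$
By \eqref{limit} and \eqref{nocoupling}, $\D_iW(y,t)\to0$. We also have $\widehat H_\theta(y,q)-H_\theta(y,p)\to0$. In case (C), this follows from $p-q\to0$. In case (S), we have $p\to0$, hence $\Gamma=-(1-\l)H_\theta(y,p)+o(1)$, and we use $\Gamma\to0$. Therefore $a_2-a_1\to\eta/\l$.

We now drop the nonnegative terms $\Gamma$ and $2\beta|e|^2$ in \eqref{main}, and use $S\ge-C\Delta$, \eqref{E7} and \eqref{E8}. Dividing by $\e$ and letting $\e\to0$, we find
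$$\frac{2\kappa\eta}\l\le C\kappa^2 .$$
Since $C$ does not depend on $\kappa$, this is false for small $\kappa$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec3}

We use the following facts from \cite[Theorem 2.2, Propositions 2.3 and 2.4]{nguyen12}, see also \cite{clln12}. They hold for continuous coercive Hamiltonians and a continuous coupling which satisfies \eqref{mono} and is irreducible at each point.
\begin{itemize}
\item There are $c\in\R$ and $v\in W^{1,\infty}(\T^N)^m$ solving $H_i(x,Dv_i)+\D_iv=c$ for all $i$.
\item For continuous initial data, \eqref{HJ} has a unique continuous solution. The solution semigroup is nonexpansive for the uniform norm.
\item For Lipschitz continuous initial data, $u+ct\in W^{1,\infty}(\T^N\times(0,\infty))^m$.
\end{itemize}
Assumptions $(a)$ and $(b)$ are unchanged if $H_i$ is replaced by $H_i-c$, so we may suppose that $c=0$. By nonexpansiveness and stability, the set of initial data for which the conclusion holds is closed. So we may also suppose that $u\in W^{1,\infty}(\T^N\times(0,\infty))^m$.

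We define $G_i$ by \eqref{defG} with the above $v$. Then $G_i(x,\cdot)$ is convex and
\begin{equation}\label{Gq}
G_i(x,q)\le0\qquad\text{for }q\in\partial v_i(x).
\end{equation}

\noindent{\it Case $(a)$.} For $\mu>1$ and $q\in\partial v_i(x)$, convexity and \eqref{Gq} give
$$\mu\, G_i(x,q+p)\le G_i(x,q+\mu p)+(\mu-1)G_i(x,q)\le G_i(x,q+\mu p).$$
If $G_i(x,q+p)>0$, then $p\ne0$, and the first inequality is strict when $H_i(x,\cdot)$ is strictly convex. So \eqref{A} holds with $K=\emptyset$, and Theorem~\ref{thm1} applies.

\smallskip
\noindent{\it Case $(b)$.} We argue by contradiction. This time we apply Lemma~\ref{contact} with $\eta<0$, and we fix $\l\in(\l_*,1)$ such that \eqref{Q} holds.

\smallskip
\noindent{\it Step 1. Saturation.} At a point of $Z_\l$, apply Lemma~\ref{first} with $\g=0$ and $\phi=0$. By convexity and \eqref{Gq}, we have $G_i(x,r)\le\l G_i(x,p)$. Then \eqref{diff} shows that $Z_\l$ is saturated, so \eqref{nocoupling} holds.

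By irreducibility, $Z_\l$ contains points with index $k$. Among them, choose one, $(U,k,x_0,h_0)$, for which $v_k(x_0)$ is minimal. Write $\Phi_j=\Phi^\l_j[U]$ and $\xi_0=(x_0,0,h_0)$.

\smallskip
\noindent{\it Step 2. A second perturbation.} Let $B$ be a closed ball centered at $\xi_0$ on which $s<t$. For $\xi=(x,t,s)$, set $\chi(\xi)=v_k(x)+|\xi-\xi_0|^2$. For $0<\g<1-\l$, let $\xi_\g=(x_\g,t_\g,s_\g)$ maximize $\Phi_k-\g\chi$ over $B$. Then
\begin{equation}\label{sel}
0\le M_\l-\Phi_k(\xi_\g)\le\g\big(\chi(\xi_0)-\chi(\xi_\g)\big).
\end{equation}
Any limit point $\xi_*=(x_*,t_*,s_*)$ of $\xi_\g$ as $\g\to0$ satisfies $\Phi_k(\xi_*)=M_\l$ and $\chi(\xi_*)\le\chi(\xi_0)$. The first property means that $(U(\cdot,\cdot+t_*),k,x_*,s_*-t_*)\in Z_\l$, so $v_k(x_*)\ge v_k(x_0)$. The second one then forces $\xi_*=\xi_0$. Going back to \eqref{sel}, we conclude that
\begin{equation}\label{sel2}
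\xi_\g\to\xi_0\qquad\text{and}\qquad M_\l-\Phi_k(\xi_\g)=o(\g).
\end{equation}

\noindent{\it Step 3. Conclusion.} For small $\g$, apply Lemma~\ref{first} at $\xi_\g$ with $\phi=\g|\xi-\xi_0|^2$. Note that $D\phi(\xi_\g)=o(\g)$. From \eqref{diff}, \eqref{sel2} and $\Phi_j\le M_\l$, we get
$$\l G_k(x_\g,p)\le G_k(x_\g,r)+o(\g),\qquad\text{where }r=\l p+(1-\l-\g)q+o(\g).$$
The convex functions $G_k(x,\cdot)$ are locally Lipschitz, uniformly in $x$. Hence, by convexity, \eqref{Gq} and assumption $(b)$,
\begin{align*}
G_k(x_\g,r)&\le\l G_k(x_\g,p)+(1-\l-\g)G_k(x_\g,q)+\g G_k(x_\g,0)+o(\g)\\
&\le(\l+\g)G_k(x_\g,p)+o(\g).
\end{align*}
Combining the two estimates gives $\liminf_{\g\to0}G_k(x_\g,p)\ge0$.

On the other hand, $\D_kW(x_\g,t_\g)\to\D_kW(x_0,0)=0$ by \eqref{nocoupling}. So \eqref{sub} gives $\limsup_{\g\to0}G_k(x_\g,p)\le\eta/\l<0$, a contradiction. \qed

\section{Appendix}

\subsection{Comparison with a stationary solution}\label{app-comp}

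We recall the classical argument. Let $V$ be an $L$-Lipschitz stationary solution. Suppose that $\max_{i,x}(u_i(x,t)-V_i(x))$ is larger at some time $t_1$ than at an earlier time $t_0$. Fix $T>t_1$ and a small $\alpha>0$, and maximize
$$u_i(x,t)-V_i(y)-\frac{|x-y|^2}{2\e}-\frac\alpha{T-t}$$
over all $i,x,y$ and $t\in[t_0,T)$. For small $\e$, a maximum point satisfies $t>t_0$ and $|x-y|\le L\e$.

By maximality in $i$ and the continuity of $\D$, we have $\D_iu(x,t)-\D_iV(y)\ge-o(1)$. We subtract the viscosity inequalities given by \cite[Theorem 3.2]{cil92}. The second-order terms contribute at most $C|x-y|^2/\e=o(1)$. The Hamiltonians contribute $o(1)$, since the gradient $(x-y)/\e$ is bounded. We obtain $\alpha/(T-t_0)^2\le o(1)$, which is absurd. The same argument applies to $V-u$.

\subsection{Proof of Lemma \ref{onK}}

Fix $x_0\in K$ and an index $i$.

\smallskip
\noindent{\it Step 1.} Let $\phi$ be smooth, and let $u_k(x_0,\cdot)-\phi$ have a strict local maximum at $t_0>0$. Then $u_k(x,t)-\phi(t)-|x-x_0|^2/(2\e)$ has local maximum points $(x,t)\to(x_0,t_0)$, with $|x-x_0|\le L\e$. Since $\sigma_{\theta k}(x_0)=0$, we have $\tr A_{\theta k}(x)/\e\le C\e$. Letting $\e\to0$ in the subsolution inequality and using \eqref{K}, we get $\phi'(t_0)+\D_ku(x_0,t_0)\le0$. Therefore
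\begin{equation}\label{ode}
t\mapsto u_k(x_0,t)+\int_0^t\D_ku(x_0,t')\,dt'\quad\text{is nonincreasing for every }k.
\end{equation}
The same is true on $\R$ for every $U\in\Omega$.

\smallskip
\noindent{\it Step 2.} Let $\mathcal I(j)$ be the set of indices to which $j$ leads at $x_0$. Among the sets $\mathcal I(j)$ with $j\in\mathcal I(i)$, choose a minimal one, $\mathcal I$. Then $d_{kl}(x_0)=0$ for $k\in\mathcal I$ and $l\notin\mathcal I$. The matrix $E=(d_{kl}(x_0))_{k,l\in\mathcal I}$ is irreducible and satisfies \eqref{mono}. By the Perron-Frobenius theorem, there is a probability vector $\Lambda$ with positive entries such that
$$\Lambda^TE=0\qquad\text{and}\qquad\exp(-nE)\to\mathbf 1\Lambda^T\ \text{ as }n\to+\infty,$$
where $\mathbf 1=(1,\dots,1)^T$.

By \eqref{ode}, the function $\sum_{k\in\mathcal I}\Lambda_ku_k(x_0,t)$ is nonincreasing. It is bounded, so it converges. Hence, if $U\in\Omega$ and $Y(t)=(U_k(x_0,t))_{k\in\mathcal I}$, then $\Lambda\cdot Y$ is constant.

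The nonincreasing functions $Y_k+\int_0^t(EY)_k$ thus have a constant weighted sum, so each of them is constant. This means that $Y'=-EY$ on $\R$, and therefore $Y(t)=\exp(-nE)Y(t-n)$. Since $Y$ is bounded, letting $n\to+\infty$ gives $Y(t)=(\Lambda\cdot Y)\mathbf 1$. So any $j\in\mathcal I$ has the required property. \qed

\subsection{Proof of Lemma \ref{first}}

Set $\l_2=1-\l-\g$ and $\xi'=(y,t',s')$. We maximize
$$\l U_i(x',t')+\l_2v_i(z)-U_i(y,s')-\eta(s'-t')-\phi(\xi')-|\xi'-\xi|^2-\frac{\l|x'-y|^2+\l_2|z-y|^2}{2\e}$$
over $x',z\in\R^N$ and $\xi'$ in a small closed ball around $\xi$. If $\l_2=0$, we omit the variable $z$ and take any $q=q_\e\in\partial v_i(x)$.

At a maximum point, $p_\e=(x'-y)/\e$ satisfies $|p_\e|\le L$. If $\l_2>0$, then $q_\e=(z-y)/\e$ belongs to $D^+v_i(z)$ and is bounded. Hence $\xi'\to\xi$ and $x',z\to x$ as $\e\to0$. Moreover, with the derivatives of $\phi$ taken at $\xi$,
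\begin{gather*}
\Big(p_\e,\ \frac{\phi_t-\eta}{\l}+o(1)\Big)\in D^+U_i(x',t'),\\
\big(\l p_\e+\l_2q_\e-D_x\phi+o(1),\ -\eta-\phi_s+o(1)\big)\in D^-U_i(y,s').
\end{gather*}
We write the two viscosity inequalities and pass to the limit along a subsequence. Since $H_i+\D_iU=G_i+\D_iW$, we get \eqref{sub} and \eqref{super}. Their difference is \eqref{diff}, by \eqref{mono}. \qed

\subsection{Proof of Lemma \ref{sums}}

We may take $\bar\xi=0$. Set
$$g_k(\xi_k)=f_k(\xi_k)-f_k(0)-P_k\cdot\xi_k,\qquad\ell=P_1\cdot\xi_1-P_2\cdot\xi_2 .$$
After expanding the square, the maximum property reads
$$\l'g_1+(1-\l')g_2-g_3+\beta(\ell+g_1-g_2)^2\le\tfrac12D^2\varphi(0)\xi\cdot\xi+o(|\xi|^2).$$
Letting one variable move at a time, we find $C_0$ such that $g_k\le C_0|\xi_k|^2$ near $0$ for $k=1,2$. Hence $|g_1|+|g_2|\le2C_0|\xi|^2-g_1-g_2$.

Let $\alpha\in(0,1)$. Near $0$ we have $2\beta|\ell|\le\alpha$, and so
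$$\beta(\ell+g_1-g_2)^2\ge\beta\ell^2-\alpha(|g_1|+|g_2|)\ge\beta\ell^2+\alpha(g_1+g_2)-2C_0\alpha|\xi|^2 .$$
Define the symmetric matrix $Q_\alpha$ by
$$Q_\alpha\xi\cdot\xi=D^2\varphi(0)\xi\cdot\xi-2\beta\ell^2+(4C_0+1)\alpha|\xi|^2 .$$
Then the function $(\l'+\alpha)g_1+(1-\l'+\alpha)g_2-g_3-\frac12Q_\alpha\xi\cdot\xi$ has a local maximum at $0$. By the theorem on sums \cite[Theorem 3.2]{cil92}, for each $\delta>0$ there are $X_1,X_2,X_3$ satisfying the required inclusions and
$$-\Big(\frac1\delta+\|Q_\alpha\|\Big)I\le{\rm diag}\big((\l'+\alpha)X_1,\ (1-\l'+\alpha)X_2,\ -X_3\big)\le Q_\alpha+\delta Q_\alpha^2 .$$
Fix $\delta$ such that $\delta\|Q_\alpha\|^2\le\nu/2$ for all $\alpha\in(0,1)$. The matrices $X_k$ are then bounded independently of $\alpha$, and \eqref{matrix} follows by taking $\alpha$ small enough. \qed

\end{document}
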